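# Rigidity of infinite disk patterns without thinness or angle conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a locally finite weighted Delaunay pattern filling the plane or the unit disk is determined, up to a Möbius or anti-Möbius map, by its triangulation and the inversive distances on its edges. There are no bounds on angles, degrees or shapes, and adjacent disks may overlap or be disjoint. As a consequence, thinness in Mishchenko's rigidity and uniformization theorem can be replaced by two much weaker conditions. A counterexample shows that thinness cannot simply be deleted, as he conjectured.

## 1. Introduction

Throughout, $\Omega$ and $\tilde\Omega$ are each $\mathbb C$ or the open unit disk $\mathbb D$. An *automorphism* of $\Omega$ may be conformal or anticonformal. A family of closed disks is *locally finite in* $\Omega$ if the disks lie in $\Omega$ and each compact subset of $\Omega$ meets finitely many of them. Two disks have *inversive distance*
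$$\eta_{ij}=\frac{|c_i-c_j|^2-r_i^2-r_j^2}{2r_ir_j}.$$
This equals $\cos\Theta_{ij}$ when they overlap at angle $\Theta_{ij}\in[0,\pi)$.

### Previous results

Suppose two disk configurations, locally finite in $\Omega$ and $\tilde\Omega$, have the same overlap angles and the same contact graph, which triangulates an open disk. The problem is to show that $\Omega=\tilde\Omega$ and that they differ by an automorphism.

Schramm [S] solved this for $\Theta=0$, and He [H] for $\Theta\le\pi/2$. Mishchenko [M, Theorem 1.4] solved it for *thin* configurations, in which no three disks have a common point. He conjectured that thinness is unnecessary. The strongest later results I know are the following.

* Ge, Jia, Yu and Zhou [GJYZ] prove rigidity with obtuse angles. They assume a cycle condition and, in every face, the inequalities
$$\eta_{ij}+\eta_{ik}\eta_{jk}\ge0. \tag{Z}$$
In $\mathbb C$ they also assume $\sup\Theta<\pi$.
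* For ideal circle patterns, Bücking [B] proves rigidity in $\mathbb D$, and in $\mathbb C$ under a uniform angle bound. See also [GYZ].
* For general inversive distances, rigidity is known for special classes: hexagonal packings in $\mathbb C$ [LXZ1] and small triangulations of the hyperbolic plane [LXZ2].
* For disks of radius zero (vertex scaling), rigidity is due to Luo, Luo and Rao [LLR] in $\mathbb C$, and to Zhao and Luo–Luo in $\mathbb D$ (see [LLRZ]).
* For general discrete conformal structures, Liu, Luo, Luo and Rao [LLLR] prove a linear Liouville theorem: bounded discrete harmonic functions are constant.

### New results

A *weighted point* $(c_i,w_i)\in\mathbb C\times\mathbb R$ has power function $\pi_i(z)=|z-c_i|^2-w_i$ and disk $D_i=\{\pi_i\le0\}$. An ordinary disk has $w_i=r_i^2$. If $w_i<0$, then $D_i$ is empty. Put $h_i=|c_i|^2-w_i$.

**Definition.** Let $T$ be a simplicial triangulation of an open disk. A *Delaunay pattern on $T$ in $\Omega$* assigns a weighted point to each vertex, subject to four conditions.

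* **(D1)** The map $i\mapsto c_i$, extended affinely over faces, is a homeomorphism onto $\Omega$.
* **(D2)** The piecewise affine function $h$ with $h(c_i)=h_i$ is convex. For each $i$, some supporting affine function touches it only at $c_i$.
* **(D3)** The disks are locally finite in $\Omega$. If $\Omega=\mathbb D$, then $h_i<1$ for all $i$ (this is automatic when $w_i\ge0$).
* **(D4)** In a face with three positive weights, no disk lies in the union of the other two.

Condition (D2) is the usual weighted Delaunay condition, with nondegenerate power cells. Condition (D4) holds automatically when $\eta>-1$ and (Z) holds (Remark 2.3).

Two patterns on $T$ are *discretely conformal* if there are $\lambda_i>0$ such that
$$|\tilde c_i-\tilde c_j|^2-\tilde w_i-\tilde w_j=\lambda_i\lambda_j\big(|c_i-c_j|^2-w_i-w_j\big)\qquad(j=i\text{ or }j\sim i). \tag{1}$$
For ordinary disks this says that inversive distances agree on edges. In general it is the equivalence of [GT], with edge lengths $l_{ij}^2=\varepsilon_ir_i^2+\varepsilon_jr_j^2+2\eta_{ij}r_ir_j$ and $\varepsilon_i\in\{-1,0,1\}$.

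**Theorem 1.** *If Delaunay patterns $P$ in $\Omega$ and $\tilde P$ in $\tilde\Omega$ are discretely conformal, then $\Omega=\tilde\Omega$, and an automorphism of $\Omega$ carries $P$ to $\tilde P$.*

For a locally finite configuration of ordinary disks, consider two conditions.

* **(E)** Each $D_i$ contains a point $y_i$ with $\pi_i(y_i)<\pi_j(y_i)$ for all $j\ne i$. This holds, for example, if no disk is covered by the others.
* **(I)** Each *interstice*, meaning a component of $\Omega\setminus\bigcup D_i$, has compact closure in $\Omega$ and has boundary contained in three of the circles. There may be no interstices.

**Theorem 2.** *Let two disk configurations, locally finite in $\Omega$ and $\tilde\Omega$, have the same planar contact graph and the same overlap angles in $[0,\pi)$. If both satisfy (E) and (I), then $\Omega=\tilde\Omega$ and they differ by an automorphism.*

This contains [M, Theorem 1.4]. A thin configuration satisfies (E), because a disk cannot be covered by finitely many disjoint proper closed subsets. When its contact graph is a triangulation it satisfies (I), because each face contains one triangular interstice [M, §7].

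The hemispheres over the disks bound a convex polyhedron in $\mathbb H^3$. Its combinatorial type, including ideal and hyperideal vertices, is that of the power diagram (§6). Call a vertex of this diagram *ideal* if its circles pass through it and it is interior to the convex hull of their centers.

**Corollary 3.** *Let two configurations, locally finite in $\Omega$ and $\tilde\Omega$, satisfy (E) and (I), with arbitrary contact graphs. Suppose their power diagrams are combinatorially equivalent, with equal overlap angles across corresponding edges, and that every vertex is trivalent or ideal. Then $\Omega=\tilde\Omega$ and the configurations differ by an automorphism.*

In particular, no angle bound is needed for the rigidity of locally finite ideal circle patterns in $\mathbb C$.

**Theorem 4.** *Theorems 1.4 and 1.5 of [M] are false if thinness is simply omitted. Conjecture 12.3 of [M] is also false. Condition (E) cannot be dropped from Theorem 2.*

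As in [M], both patterns are assumed locally finite here. In their ranges of angles, the plane theorems of [H] and [GJYZ] need this for only one pattern. The case $w\equiv0$ of Theorem 1 follows from the vertex scaling results above.

**Method and credits.** Passing from a maximum principle to a Schwarz lemma follows He [H]. His recurrence argument is unavailable here, since Delaunay networks can be transient [LLLR]. We replace it by a one-sided maximum principle (Lemma 3.2) and a count of nodal domains. The count is in the spirit of the theorems of Bernstein and Adel'son-Vel'skii; the latter is used in [LLLR]. It also uses the Bowyer–Watson cavity and Tutte's $K_{3,3}$ argument [T].

## 2. The Lorentz model

On $\mathbb V=\mathbb R\times\mathbb C\times\mathbb R$, consider the form of signature $(1,3)$
$$[(t,x,s),(t',x',s')]=ts'+t's-2\,x\cdot x'.$$
A nonzero vector is *timelike* if $[v,v]>0$, *null* if $[v,v]=0$, and *causal* if it is either. A causal vector is *future* if $t+s>0$. Two future vectors have positive product unless they are proportional and null. The group $O^+$ of isometries preserving the future cone is the group of Möbius and anti-Möbius maps.

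Put $e=(0,0,1)$ and $X(c,w)=(1,c,|c|^2-w)$. Then
$$[e,(t,x,s)]=t,\qquad [X(c,w),X(c',w')]=|c-c'|^2-w-w'.$$
The future null rays are spanned by the vectors $X(z,0)$ and by $e$, which represents $\infty$. Möbius maps act on weighted points through the rays of the vectors $X(c,w)$.

Let $P,\tilde P$ be as in Theorem 1. Reflect $\tilde P$ if necessary so that their orientations agree. Put
$$\rho_i=1/\lambda_i,\qquad v_i=X(c_i,w_i),\qquad\tilde v_i=\rho_iX(\tilde c_i,\tilde w_i).$$
By (1), $[v_i,v_j]=[\tilde v_i,\tilde v_j]$ whenever $j=i$ or $j\sim i$.

On a face $\sigma$, the function $h$ agrees with an affine function $h_\sigma(x)=2o_\sigma\cdot x+b_\sigma$. Put $N_\sigma=(1,o_\sigma,-b_\sigma)$ and
$$n_\sigma(t,x,s)=[N_\sigma,(t,x,s)]=s-2o_\sigma\cdot x-b_\sigma t.$$
Then $n_\sigma(e)=1$. Also $n_\sigma(v_j)\ge0$ for all $j$, with equality for $j\in\sigma$. Define
$$K_i=\{y\in\mathbb V:n_\sigma(y)\ge0\text{ for all }\sigma\ni i\}.$$
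By (D2), $K_i/\mathbb Rv_i$ is a three-dimensional polyhedral cone containing no line. It is generated by the $v_j$ with $j\sim i$, and its boundary is the union of the cones on the faces at $i$. We have $e\in\operatorname{int}K_i$. Tildes denote the same objects for $\tilde P$.

**Lemma 2.1.** *For each face $\sigma$ there is $M_\sigma\in O^+$ such that $M_\sigma v_i=\tilde v_i$ for $i\in\sigma$, and $\tilde n_\sigma\circ M_\sigma$ is a positive multiple of $n_\sigma$.*

*Proof.* The $v_i$ with $i\in\sigma$ span $N_\sigma^\perp$. By Witt's theorem, $v_i\mapsto\tilde v_i$ extends to an isometry $M$ of $\mathbb V$. If $N_\sigma$ is timelike, we obtain $M\in O^+$ by composing, if necessary, with the reflection in $N_\sigma^\perp$.

Otherwise $N_\sigma^\perp$ contains a future vector $y=\sum\alpha_iv_i$, and we claim that $M\in O^+$ already. If some $w_i\le0$, this holds because $v_i$ and $\tilde v_i$ are both future. Suppose all three weights are positive and $-My$ is future. Since $e$ lies in neither face plane, $[e,y]>0>[e,My]$. So the $\alpha_i$ take both signs, and one sign occurs exactly once.

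If only $\alpha_k$ is positive, the inequality $[y,X(z,0)]\ge0$ reads
$$\alpha_k\pi_k(z)\ge|\alpha_i|\pi_i(z)+|\alpha_j|\pi_j(z).$$
Thus $D_k\subset D_i\cup D_j$, contrary to (D4). If only $\alpha_k$ is negative, the same argument applies to $-My$ and $\tilde P$.

Finally, $MN_\sigma$ is a multiple of $\tilde N_\sigma$. If these vectors are causal, both are future, so the multiple is positive. Otherwise the reflection in $N_\sigma^\perp$ lies in $O^+$ and can be used to correct the sign. ∎

Since the orientations agree, $\det M_\sigma=1$.

**Lemma 2.2.** *Suppose $y,\tilde y$ satisfy $M_\sigma y=\tilde y$ and $n_\sigma(y)>0$ for every $\sigma$. Then all $M_\sigma$ are equal.*

*Proof.* If $\sigma,\tau$ share the edge $ij$, then $M_\tau^{-1}M_\sigma$ fixes the hyperplane spanned by $v_i,v_j,y$ pointwise. Such an isometry is the identity or a reflection, and this one has determinant $1$. ∎

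**Remark 2.3.** Suppose $\eta>-1$ and (Z) holds in a face. Adding two of the inequalities gives $\eta_{ik}+\eta_{jk}\ge0$. If $D_k\subset D_i\cup D_j$, then $\partial D_i$ and $\partial D_j$ cross. Send a crossing point to $\infty$, and separate $D_k$ from the complementary wedge by a line through its apex. This puts $D_k$ in a half-plane whose unit normal is a combination of those of $D_i,D_j$, with coefficients $\alpha,\beta\ge0$ and $|\alpha-\beta|\le1$. Containment gives $\alpha\eta_{ik}+\beta\eta_{jk}\le-1$. But if, say, $\alpha\ge\beta$, the left side equals $\beta(\eta_{ik}+\eta_{jk})+(\alpha-\beta)\eta_{ik}>-1$. So (D4) holds.

## 3. Maximum principles at a vertex

Fix a vertex $0$, and write $K=K_0$ and $w=w_0$. In this section $j$ ranges over the neighbors of $0$, and all faces contain $0$. The other two vertices of a face are its *outer* vertices. Let
$$\Sigma=\{p\text{ future null}:[p,v_0]=1\}.$$
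This is a smooth surface whose tangent plane at $p$ is $\{p,v_0\}^\perp$, a complement to $\operatorname{span}(p,v_0)$. Hence $\Sigma\cap\operatorname{int}K$ is dense in $\Sigma\cap K$. For $p\in\Sigma$ and $\tilde p\in\tilde\Sigma$, put
$$f_j=[p,v_j]-[\tilde p,\tilde v_j].$$

**Lemma 3.1.** *If $p\in\Sigma\cap K$ and $\tilde p\in\tilde\Sigma\cap\tilde K$, then the $f_j$ are neither all negative nor all positive.*

*Proof.* By symmetry and density, suppose that all $f_j<0$ and that $p,\tilde p$ are interior points. We construct two closed polygons and compare their exterior angles.

*Step 1: the polygons.* Apply elements of $O^+$ so that $p=\tilde p=e$ and $v_0=\tilde v_0=(1,0,-w)$. Write
$$v_j=t_jv_0+(0,x_j,H_j),\qquad\tilde v_j=\tilde t_jv_0+(0,\tilde x_j,\tilde H_j).$$
Since $e\in\operatorname{int}K$, the cone $K/\mathbb Rv_0$ is the epigraph of a convex homogeneous function $H$ on $\mathbb C$. It satisfies $H(x_j)=H_j$ and is linear on the sector of each face. The $x_j$ go once around $0$, counterclockwise after a reflection. The same holds for $\tilde H$ and the $\tilde x_j$.

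We have $\tilde t_j-t_j=-f_j>0$. Rescale each pair $(v_j,\tilde v_j)$ so that $\tilde t_j-t_j=1$. Subtracting $t_jv_0$, the face isometries send
$$(0,x_j,H_j)\longmapsto(1,\tilde x_j,\tilde H_j-w).$$
Comparing norms of consecutive differences shows that the closed polygons $(x_j)$ and $(\tilde x_j)$ have equal corresponding side lengths. At corresponding points $x,\tilde x$ of these polygons, comparing norms and products with $v_0$ gives
$$H(x)=|\tilde x|^2-|x|^2-w,\qquad\tilde H(\tilde x)=|\tilde x|^2-|x|^2+w. \tag{2}$$

*Step 2: identities at a corner.* Fix $j$ and put
$$\ell=|x_j|,\quad\tilde\ell=|\tilde x_j|,\quad A=2\ell\tilde\ell,\quad B=\ell^2+\tilde\ell^2-w,\quad\Delta=B^2-A^2=H_j^2-4w\ell^2.$$
Take either side at $x_j$, and let $\sigma$ be its face. Let $\beta\in(0,\pi)$ be the angle from $x_j$ to the direction of travel along that side. Let $F$ be the value at $x_j^\perp$ of the linear function representing $H$ on $\sigma$, where $\perp$ is rotation by $\pi/2$. Define $\tilde\beta,\tilde F$ likewise.

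Differentiating (2) along the side gives
$$H_j\cos\beta+F\sin\beta=2\ell(\tilde\ell\cos\tilde\beta-\ell\cos\beta)$$
and a similar formula for $\tilde F$. These simplify to
$$F\sin\beta=A\cos\tilde\beta-B\cos\beta,\qquad\tilde F\sin\tilde\beta=B\cos\tilde\beta-A\cos\beta.$$
Subtracting their squares, and adding them, give respectively
$$(F^2+\Delta)\sin^2\beta=(\tilde F^2+\Delta)\sin^2\tilde\beta, \tag{3}$$
$$m:=\frac{F\sin\beta+\tilde F\sin\tilde\beta}{\sin\beta+\sin\tilde\beta}=(A+B)\tan\frac{\beta-\tilde\beta}{2}. \tag{4}$$

*Step 3: signs.* Partition $\mathbb R$ into *pieces*: the real roots of $y^2+\Delta$ and the complementary open intervals. We claim that $F,\tilde F$ lie in the same piece, and that $A+B>0$.

The set $U=\{q\in\Sigma:n_\sigma(q)>0\}$ is an intersection of two open caps in the sphere of null rays, so it is connected. For $q\in U$, normalize as in Step 1 with $q$ in place of $p$, keeping the outer vertices of $\sigma$ in counterclockwise order. This defines continuous functions $\ell(q)>0$, $H_j(q)$ and $F(q)$. At $q=p$ they take the values above, and at $q=M_\sigma^{-1}\tilde p\in U$ they take the tilded values.

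The quantity $H_j(q)^2-4w\ell(q)^2$ is minus the Gram determinant of $v_0,v_j$, so it always equals $\Delta$. If $H=2o\cdot x$ on $\sigma$ in these coordinates, then
$$F(q)^2+\Delta=4\ell(q)^2(|o|^2-w)=-2\ell(q)^2[N,N],$$
where $N=(1,o,w)$ is normal to the face. The sign of this expression is independent of $q$, so $F(q)$ stays in one piece.

If $A+B\le0$, then $w\ge(\ell+\tilde\ell)^2>0$ and $\Delta\ge0$. In that case $H_j(q)$ never vanishes. But (2) gives $H_j<0<\tilde H_j$, a contradiction.

*Step 4: comparison.* If $F,\tilde F$ lie in an open piece, then
$$\Lambda(m)=\tfrac12\big(\Lambda(F)+\Lambda(\tilde F)\big) \tag{5}$$
for the following function $\Lambda$, which is strictly monotone on that piece.

* If $\Delta=d^2>0$, take $\Lambda(y)=\arctan(y/d)$. By (3), the vectors $\sin\beta\,(d,F)$ and $\sin\tilde\beta\,(d,\tilde F)$ have equal length, so their sum bisects their angle.
* If $\Delta=0$, take $\Lambda(y)=1/y$. Here $F\sin\beta=\tilde F\sin\tilde\beta$.
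* If $\Delta=-d^2<0$, take $\Lambda(y)=\log|(y-d)/(y+d)|$. With $y_\pm=(F\pm d)\sin\beta$, equation (3) says $y_+y_-=\tilde y_+\tilde y_-$. Hence $(m-d)/(m+d)=y_-/\tilde y_+=\tilde y_-/y_+$.

Use superscripts $-$ and $+$ for the incoming and outgoing sides at $j$. Convexity gives $F^-\le F^+$ and $\tilde F^-\le\tilde F^+$. It follows that $m^-\le m^+$, strictly if $F^-<F^+$. Indeed, $m$ lies in the same piece as $F$, and within one open piece we can use (5). By (4),
$$\beta^+-\beta^-\ge\tilde\beta^+-\tilde\beta^-.$$
The inequality is strict for some $j$, since $H$ is not linear. But the two sides are the exterior angles of the two polygons, and each sums to $2\pi$. ∎

Call a face $\sigma$ *far from* $p$ if $n_\sigma(p)\ge0$. The next lemma allows $p$ to lie outside $K$.

**Lemma 3.2.** *Let $\tilde p\in\tilde\Sigma\cap\operatorname{int}\tilde K$. If $p\in\Sigma$ has a far face, then $f_j\ge0$ at an outer vertex of some far face.*

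*Proof.* Fix $\tilde p$ and regard $f_j$ as a function of $p$. Put $q_\sigma=M_\sigma^{-1}\tilde p$. The functional $f_\sigma=[p-q_\sigma,\,\cdot\,]$ vanishes at $v_0$ and takes the value $f_j$ at $v_j$ for $j\in\sigma$. Since $n_\sigma(q_\sigma)>0$,
$$n_\sigma(p)=0\quad\Longrightarrow\quad f_\sigma(p)=-[q_\sigma,p]<0. \tag{6}$$
Let $W$ be the set of $p\in\Sigma$ that have a far face and violate the conclusion. A *facet* is a two-dimensional face of $K/\mathbb Rv_0$. It consists of consecutive faces $\sigma$ with the same $n_\sigma$.

*Claim.* Let $p\in\Sigma$, and let $\mathcal I$ be a nonempty union of facets with
$$\{\sigma:n_\sigma(p)>0\}\subset\mathcal I\subset\{\sigma:n_\sigma(p)\ge0\}.$$
If $f_j(p)<0$ at all outer vertices of $\mathcal I$, then $-p\notin K$ and $p\in W$.

If $-p\in K$, then $n_\sigma(p)=0$ on $\mathcal I$. So $-p$ lies, modulo $v_0$, in the cone on some $\sigma\in\mathcal I$. This gives $f_\sigma(-p)\le0$, contradicting (6).

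It remains to show that $f_j<0$ on any facet $\Phi$ whose plane contains $p$. Let $v_a,v_b$ be its extreme rays, and write $p\equiv\alpha v_a+\beta v_b$ modulo $v_0$. If $\beta>0$, the other facet through $v_a$ has $n_\sigma(p)>0$, so $f_a<0$. Walk along $\Phi$ from $v_a$ toward $p$. Successive generators, belonging to a face $\sigma$, satisfy $v_{k'}\equiv\alpha'p+\beta'v_k$ with $\alpha'>0$ and $\beta'\ge0$. By (6), $f_k<0$ implies $f_{k'}<0$. If $\alpha>0$, we can walk from $v_b$ in the same way. Since $-p\notin K$, at least one of $\alpha,\beta$ is positive, and these walks cover all generators of $\Phi$. This proves the claim.

For $p\in W$, apply the claim to its far faces. It gives $n_\sigma(p)>0$ for some $\sigma$. Nearby points therefore have a far face, and their far faces are among those of $p$. So $W$ is open. By Lemma 3.1, $W\cap K=\emptyset$.

Suppose $W\ne\emptyset$. Choose $p_0\in W$ with the largest number of negative $f_j$, and put
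$$W_0=\{p\in W:f_j(p)\le f_j(p_0)\text{ for all }j\}.$$
The cone $K$ contains a future timelike vector $y$ near $e$. The function $[\,\cdot\,,y]$ is bounded above on $W_0$, so $W_0$ is bounded.

To see that $W_0$ is closed, let $p_n\in W_0$ tend to $p$. We may assume that all $p_n$ have the same set $\mathcal I$ of far faces. At its outer vertices $f_j(p_n)<0$, so maximality forces $f_j(p_0)<0$. Hence $f_j(p)<0$ there, and the claim gives $p\in W_0$.

Let $p$ minimize $\sum_jf_j$ on the compact set $W_0$. Since $\pm p\notin K$, some functional $[y',\,\cdot\,]$ vanishes at $p$ and $v_0$ and is negative at every $v_j$. The vector $y'$ is tangent to $\Sigma$ at $p$. Moving slightly in this direction decreases every $f_j$ and stays in $W_0$, a contradiction. ∎

**Lemma 3.3.** *Let $\tilde p\in\tilde\Sigma\cap\operatorname{int}\tilde K$, and let $b$ be future timelike with $[b,v_0]=1$. Then $[b,v_j]>[\tilde p,\tilde v_j]$ for some $j$.*

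*Proof.* The vector $N=\sum_{\sigma\ni0}N_\sigma$ satisfies $[N,v_0]=0$, $[N,e]>0$, and $[N,v_j]>0$ for all $j$. So the ray $b-\tau N$ leaves the future cone, at a point $p\in\Sigma$ with $\tau>0$. Since $0<[b,p]=\tau[N,p]$, the point $p$ has a far face. Lemma 3.2 gives $j$ with $[\tilde p,\tilde v_j]\le[p,v_j]<[b,v_j]$. ∎

## 4. A Schwarz lemma, and the case of the unit disk

To the open disk $|z-z_0|<R$ associate the vector $a=-X(z_0,R^2)/R$, and to its exterior associate $-a$. For either kind of vector, $[a,a]=-2$ and the region is
$$B_a=\{z:[a,X(z,0)]>0\}.$$

**Lemma 4.1.** *Let $a,\tilde a$ be such vectors, and let $S$ be a set of vertices. Assume:*

1. *No $D_i$ contains $B_a$. Only finitely many $i$ satisfy $[a,v_i]>0$, and none of them lies in $S$.*
2. *For $i\notin S$, we have $\tilde a\in\operatorname{int}\tilde K_i$, $\tilde D_i\subset B_{\tilde a}$, and $[\tilde a,\tilde v_j]>0$ for $j=i$ and all $j\sim i$.*

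*Then $[a,v_i]\le[\tilde a,\tilde v_i]$ for all $i\notin S$. The same holds with the patterns interchanged.*

*Proof.* Otherwise $[a,v_i]/[\tilde a,\tilde v_i]$ attains a maximum $\mu>1$ over $i\notin S$, say at the vertex $0$. Then $[a/\mu,v_j]\le[\tilde a,\tilde v_j]$ for all $j\sim0$, including those in $S$. The polynomial
$$[\tilde a+\gamma\tilde v_0,\tilde a+\gamma\tilde v_0]=-2+2\gamma[\tilde a,\tilde v_0]-2w_0\gamma^2$$
has a first positive root $\gamma$, at which its derivative is positive. This is clear if $w_0\le0$. If $w_0>0$, the circles $\partial\tilde D_0$ and $\partial B_{\tilde a}$ are disjoint, so the discriminant is positive.

Put $\tilde p=\tilde a+\gamma\tilde v_0$ and $b=a/\mu+\gamma v_0$. Then $\tilde p$ is null and lies in $\operatorname{int}\tilde K_0$. Moreover,
$$[b,v_0]=[\tilde p,\tilde v_0]>0,\qquad[b,b]=2-2\mu^{-2}>0,\qquad[b,v_j]\le[\tilde p,\tilde v_j]\quad(j\sim0).$$
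For $z\in B_a\setminus D_0$ we have $[b,X(z,0)]>0$, so $b$ is future. Likewise $\tilde p$ is future. After a common rescaling, this contradicts Lemma 3.3. ∎

If $B_a$ is a disk with compact closure in $\Omega$, then $[a,v_i]>0$ for only finitely many $i$. Indeed, all but finitely many $c_i$ and $D_i$ avoid $\overline{B_a}$, and for these $\pi_i(z_0)>R^2$.

Let $a_R=(-1/R,0,R)$ be the vector of $R\mathbb D$, so that $[a_R,v_i]=R-h_i/R$. Every Delaunay pattern in $\mathbb D$ satisfies
$$[a_1,v_i]>0\quad\text{and}\quad n_\sigma(a_1)=1+b_\sigma>0. \tag{7}$$
The first inequality is part of (D3). For the second, $h_\sigma\le h<1$ on $\mathbb D$ gives $2|o_\sigma|\le1-b_\sigma$. For $i\in\sigma$ we have $w_i<(1-|c_i|)^2$, so
$$2|c_i|-1<h_i\le(1-b_\sigma)|c_i|+b_\sigma.$$
This says $(1+b_\sigma)(1-|c_i|)>0$.

**Proof of Theorem 1 when one domain is $\mathbb D$.** Say $\tilde\Omega=\mathbb D$. Take $R$ large if $\Omega=\mathbb C$, and slightly less than $1$ if $\Omega=\mathbb D$. Only finitely many disks contain the origin, so for such $R$ none contains $R\mathbb D$. By (7), Lemma 4.1 applies with $S=\emptyset$ and gives
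$$R-h_i/R\le[a_1,\tilde v_i]\qquad\text{for all }i.$$
If $\Omega=\mathbb C$, letting $R\to\infty$ gives a contradiction. So $\Omega=\mathbb D$. Letting $R\to1$ and then interchanging the patterns gives $[a_1,v_i]=[a_1,\tilde v_i]$.

Hence $M_\sigma a_1=a_1+\tau\tilde N_\sigma$ for some $\tau$. Comparing norms gives
$$\tau\big(\tilde n_\sigma(a_1)+\tilde n_\sigma(M_\sigma a_1)\big)=0.$$
Both terms in parentheses are positive by (7) and Lemma 2.1, so $\tau=0$. By Lemma 2.2, all $M_\sigma$ equal one Möbius map. It fixes $a_1$, so it preserves $\mathbb D$. ∎

## 5. The plane

Now let $\Omega=\tilde\Omega=\mathbb C$. Limits in $i$ are taken as $i$ leaves every finite set. We have $|c_i|\to\infty$ and
$$h_i/|c_i|\to\infty. \tag{8}$$
Indeed, $h_i\ge|c_i|^2$ when $w_i\le0$. For ordinary disks, $h_i=(|c_i|-r_i)(|c_i|+r_i)$ and $|c_i|-r_i\to\infty$.

**Lemma 5.1.** *For each $y=(1,z,s)$, all but finitely many faces satisfy $n_\sigma(y)>0$.*

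*Proof.* If $n_\sigma(y)\le0$, then $h_\sigma(z)\ge s$. On the unit disk about $z$ we have $h_\sigma\le h\le C$, with $C$ independent of $\sigma$. So $|\nabla h_\sigma|\le C-s$. The vertices of $\sigma$ therefore satisfy $h_i\le C+(C-s)|c_i-z|$. By (8), only finitely many vertices do. ∎

**Lemma 5.2.** $\rho_i/h_i\to0$.

*Proof.* The exterior of $\mathbb D$ has vector $a=(1,0,-1)$, with $[a,v_i]=h_i-1$. By (8) and Lemma 5.1, there is a finite set $S$ for which $P$ and $a$ satisfy hypothesis 2 of Lemma 4.1.

Fix $C>0$ larger than $|\tilde c_i|$ for all $i\in S$. For a unit vector $\omega$, let $\tilde a$ be the vector of the disk with center $(R+C)\omega$ and radius $R$. As $R\to\infty$,
$$[\tilde a,\tilde v_i]\longrightarrow2\rho_i(\omega\cdot\tilde c_i-C).$$
For large $R$, this product is negative on $S$. Also no $\tilde D_i$ contains $B_{\tilde a}$, since only finitely many contain $C\omega$. So $\tilde P$ and $\tilde a$ satisfy hypothesis 1.

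Lemma 4.1, with the patterns interchanged, gives $[\tilde a,\tilde v_i]\le h_i-1$ off $S$. Let $R\to\infty$ and maximize over $\omega$. This yields $2\rho_i(|\tilde c_i|-C)\le h_i-1$ off $S$, and $|\tilde c_i|\to\infty$. ∎

**Proof of Theorem 1 in the plane.** Suppose first that every $M_\sigma^{-1}e$ is a multiple of $e$. The multiple is $\rho_i$ for each $i\in\sigma$, so it is independent of $\sigma$. By Lemma 2.2, all $M_\sigma$ equal one Möbius map fixing $\infty$, and we are done.

Otherwise there is a face $\sigma_0$ with
$$p:=M_{\sigma_0}^{-1}e=\kappa X(z,0),\qquad\kappa>0.$$
We derive a contradiction. Put
$$\phi_i=[p,v_i]/\rho_i=\kappa\,\pi_i(z)/\rho_i.$$
The face $\sigma_0$ is far from $p$, and $\phi=1$ at its vertices. By (8), $\pi_i(z)/h_i\to1$. Lemma 5.2 therefore gives $\phi_i\to+\infty$.

*Step 1: a plane graph.* Define the convex function
$$\psi(x)=h(x)-2z\cdot x+|z|^2,$$
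and let $\psi_\sigma$ be its affine pieces. Then $\psi(c_i)=\pi_i(z)$, and $\sigma$ is far from $p$ exactly when $\psi_\sigma(z)\le0$. Let $Q$ be the union of the closed faces that are not far. By Lemma 5.1 there are finitely many of them.

Let $x$ lie in such a face $\sigma$, and let $\tau$ be a face meeting the half-open segment $[z,x)$. The affine function $\psi_\tau-\psi_\sigma$ is nonpositive at $x$ and nonnegative somewhere on $[z,x)$. Thus $\psi_\tau(z)\ge\psi_\sigma(z)>0$. The same inequality holds for every face $\tau$ containing $z$. So if $Q\ne\emptyset$, no far face contains $z$ or meets a segment $[z,x)$ with $x\in Q$.

Let $\Gamma$ consist of the vertices and edges of the far faces. If $Q\ne\emptyset$, add a new vertex $*$ at $z$, set $\phi_*=0$, and join $*$ by segments to the vertices of far faces that lie in $Q$. By the preceding paragraph, $\Gamma$ is a plane graph with $\sigma_0$ as a face.

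*Step 2: no local extrema.* Let $Z$ be a finite set of vertices of $\Gamma$ on which $\phi$ has a constant positive value. Suppose that $i\in Z$, that $\tilde c_i$ is an extreme point of $\operatorname{conv}\{\tilde c_j:j\in Z\}$, and that $Z$ contains every $\Gamma$-neighbor $j$ of $i$ with $\phi_j=\phi_i$. We claim that $i$ has a $\Gamma$-neighbor with larger $\phi$ and one with smaller $\phi$.

Apply §3 at $i$, with the null vectors $p/[p,v_i]$ and $\tilde p=e/\rho_i$. Then $f_j$ has the sign of $\phi_j-\phi_i$. The vectors $y=(0,\omega,2\omega\cdot\tilde c_i)$ are tangent to $\tilde\Sigma$ at $\tilde p$, and
$$[y,\tilde v_j]=2\rho_j\,\omega\cdot(\tilde c_i-\tilde c_j).$$
Since $\tilde c_i$ is extreme, a small move of $\tilde p$ makes $f_j$ negative at all neighbors in $Z$ without changing any nonzero sign. Another small move makes them all positive.

If no $\Gamma$-neighbor has larger $\phi$, the first move contradicts Lemma 3.2. If none has smaller $\phi$, then $i$ is not adjacent to $*$. All faces at $i$ are then far, so $p\in K_i$, and the second move contradicts Lemma 3.1.

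*Step 3: the sets $A^+=\{\phi>1\}$ and $A^-=\{\phi<1\}$ are connected in $\Gamma$.*

If $A^+$ had a finite component, Step 2 would fail on the set where $\phi$ is maximal in that component. On the other hand, the faces meeting the exterior of a large disk are far and have their vertices in $A^+$. They form a connected subgraph containing all but finitely many vertices. So $A^+$ is connected.

The set $A^-$ is finite. Applying Step 2 to minima shows that each of its components meets $A^0=\{\phi\le0\}$. It suffices to show that $A^0$ is connected.

A segment that lies in the union of the far faces, and on which $\psi\le0$, gives a walk in $A^0$. To obtain it, choose a vertex with $\psi\le0$ from each successive open simplex that the segment meets. If $Q=\emptyset$, convexity of $\psi$ now joins any two vertices of $A^0$.

If $Q\ne\emptyset$, take $i\in A^0\setminus\{*\}$ and follow the segment from $c_i$ toward $z$ until it first meets $Q$. Each point $x$ of this part lies in a far face $\tau$, and
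$$\psi(x)=\psi_\tau(x)\le\max\{\psi_\tau(c_i),\psi_\tau(z)\}\le0.$$
The resulting walk ends at a neighbor of $*$. So $A^0$ is connected in this case too.

*Step 4: a $K_{3,3}$ minor.* Let $\Gamma_1$ be the finite subgraph induced by $\{\phi=1\}$. Call its vertices *good* if they are adjacent to both $A^+$ and $A^-$. We claim that $\Gamma_1$ contains three disjoint paths, possibly of length zero, from the vertices of $\sigma_0$ to good vertices.

If not, Menger's theorem gives a set $Y$ of at most two vertices meeting every path in $\Gamma_1$ from $\sigma_0$ to a good vertex. Let $R$ be the set of vertices reachable from $\sigma_0\setminus Y$ in $\Gamma_1-Y$. It contains no good vertex. The set $Z=R\cup Y$ contains the vertices of $\sigma_0$, so $\operatorname{conv}\{\tilde c_j:j\in Z\}$ has at least three extreme points. One of them comes from $R$. Step 2 shows that this vertex is good, a contradiction.

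Add a vertex inside $\sigma_0$, joined to its three corners. The graph remains planar. But this vertex, $A^+$ and $A^-$ are each adjacent to each of the three paths, and the six sets are disjoint and connected. This is a $K_{3,3}$ minor, which is impossible. ∎

## 6. Overlapping disks

The *power cell* of $D_i$ is $V_i=\{x:\pi_i(x)\le\pi_j(x)\text{ for all }j\}$. Put $I(x)=\{i:x\in V_i\}$.

**Proposition 6.1.** *Let a configuration be locally finite in $\Omega$ and satisfy (E) and (I). Then:*

1. *The power cells are compact polygons forming a locally finite decomposition of $\Omega$, the power diagram.*
2. *The dual polygons $\Pi_o=\operatorname{conv}\{c_i:i\in I(o)\}$, for the vertices $o$ of this diagram, also decompose $\Omega$. The disks belonging to one polygon meet pairwise.*
3. *Triangulating the dual polygons by diagonals gives a Delaunay pattern.*

*Proof.* If $x$ lies in a disk, then $I(x)$ is nonempty and all its disks contain $x$.

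Suppose $x$ lies in an interstice $U$ bounded by circles $i,j,k$. These three disks meet pairwise, since their union separates the plane. In any finite subfamily containing them, let $l$ minimize $\pi_l(x)$. Differences of power functions are affine, so $l$ is the unique minimizer in that subfamily along $[y_l,x)$. This segment meets $\partial U$, where $\min(\pi_i,\pi_j,\pi_k)=0\le\pi_l$. Hence $l\in\{i,j,k\}$. It follows that $\emptyset\ne I(x)\subset\{i,j,k\}$.

A compact subset of $\Omega$ meets finitely many disks and interstices, so the cells form a locally finite cover of $\Omega$. If $x\in V_i\setminus D_i$, the segment from $y_i$ to $x$ meets no disk after leaving $D_i$. It therefore stays in one of the finitely many interstices adjacent to $D_i$. So $V_i$ is a compact polygon in $\Omega$, with $y_i$ in its interior.

We now use the standard duality for power diagrams [A]. For a vertex $o$, put
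$$h_o(x)=2o\cdot x-|o|^2+\min_j\pi_j(o).$$
Then $h_o(c_i)\le h_i$, with equality exactly for $i\in I(o)$. Thus the $\Pi_o$ are projections of faces of the lower convex hull of the points $(c_i,h_i)$, and they meet face to face. Since the cells are compact, each edge has a polygon on both sides and each $c_i$ is surrounded by polygons. Their union is therefore open.

The disks of $\Pi_o$ meet pairwise, so they cover $\partial\Pi_o$. A compact disk in $\Omega$ thus meets finitely many polygon boundaries, and lies inside at most one further polygon. So the polygons are locally finite, and their union is closed in $\Omega$. It equals $\Omega$, which gives (D1).

The function $h=\sup_oh_o$ is convex. By (E), an affine function with gradient $2y_i$ supports it only at $c_i$. This gives (D2), and (D3) is assumed.

Finally, in a face $ijk$, the set $\{\pi_k<\pi_i,\ \pi_k<\pi_j\}$ is an intersection of two open half-planes containing $y_k$. It is connected and unbounded, so it meets $\partial D_k$. Such a point lies outside $D_i\cup D_j$, which gives (D4). ∎

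**Proof of Theorem 2.** Proposition 6.1 gives Delaunay patterns on triangulations $T$ and $\tilde T$ whose 1-skeleta are spanning subgraphs of the contact graph $G$.

The 1-skeleton of a triangulated open disk is 3-connected. If $u,v$ are nonadjacent, there are therefore three paths from $v$ to the link of $u$, disjoint except at $v$. Adding the edge $uv$ would create a $K_5$ minor. Since $G$ is planar, both 1-skeleta equal $G$.

The faces are the nonseparating 3-cycles of $G$, so $T=\tilde T$. Equal overlap angles give (1), and Theorem 1 applies. ∎

**Proof of Corollary 3.** Triangulate corresponding dual polygons in the same way. At an ideal vertex $o$, consecutive centers subtend the angle $\pi-\Theta_{ij}$ at $o$. Sums of these angles determine $\eta_{ik}=-\cos\angle c_ioc_k$ on each diagonal. So inversive distances agree on all edges, and Theorem 1 applies. ∎

An ideal circle pattern consists of the circumdisks of a Delaunay decomposition of $\Omega$ into inscribed polygons. These polygons are the power cells, there are no interstices, and all vertices are ideal. So Corollary 3 applies whenever the disks are locally finite in $\Omega$.

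## 7. The counterexample

**Proof of Theorem 4.** Take the triangular lattice of side $\sqrt3$, with the origin at the center of one triangle. Three lattice points are at distance $1$ from the origin, and all others are at distance at least $2$.

Put a disk of radius $11/10$ at every lattice point. These disks cover $\mathbb C$. Since $\sqrt3<11/5<3$, their contact graph is the triangular lattice.

Add the disk $|z|\le s$, where $s=3/10$ or $s=7/10$. In both cases it meets exactly the three nearest disks, and no disk contains another. The contact graph is the triangular lattice with one face subdivided into three. The three new overlap angles satisfy
$$\cos\Theta=\frac{1-(11/10)^2-s^2}{2(11/10)s}=-\frac5{11}$$
for both values of $s$. The two configurations are thus locally finite in $\mathbb C$, with the same triangulated contact graph and the same angles. Their ratios of radii differ, so they are not similar. Both satisfy (I), since there are no interstices.

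For the sphere, keep only the added disk and its three neighbors, and adjoin $\{|z|\ge2\}\cup\{\infty\}$. The contact graph is the triangular bipyramid, and the angles again agree. The only disjoint pair of disks bounds the annulus $s<|z|<2$. Its modulus depends on $s$, so no Möbius or anti-Möbius map relates the two configurations. ∎

The plane configuration with $s=7/10$ satisfies (E), with each $y_i$ the center of its disk. It is not thin. It also violates (Z), since one face has two obtuse angles. So Theorem 2 applies to configurations outside the hypotheses of [H], [M] and [GJYZ].
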